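\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}

\title[Nonbases of maximum size: a short proof]
{A short proof of the Bajnok--Pach theorems on nonbases of maximum size}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $A$ be a largest subset of a finite abelian group $G$ whose $h$-fold
sumset $hA$ is not all of $G$. Bajnok and Pach found the possible values of
$|hA|$ for $h=2$ and $h=3$. We give a shorter proof of both results in full,
using only Kneser's Theorem and Parseval's identity.
\end{abstract}

\maketitle

2020 AMS MSC: Primary: 11B13; Secondary: 11P70, 11B75, 20K01.

Key words: Finite abelian group, sumset, nonbasis, Kneser's Theorem.

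\section{Introduction}

Throughout, $G$ is an additive abelian group of finite order $n\ge2$ and
exponent $\kappa$. For a nonempty $A\subseteq G$, the set of all sums of $h$
elements of $A$, with repetition allowed, is denoted by $hA$. We call $A$
{\em $h$-incomplete}, or a {\em nonbasis of order $h$}, if $hA\ne G$.
Bajnok \cite{Baj} found the largest size $m(G,h)$ of such a set for all $G$
and $h$; the number $m(G,h)+1$ is known as the {\em $h$-critical number} of $G$.

How much of the group can the sumset of a largest nonbasis cover? To answer
this, Bajnok and Pach \cite{BP} introduced
$$S(G,h)=\{|hA| \;:\; A\subset G,\ |A|=m(G,h),\ hA\ne G\}$$
and proved the next two theorems.

\begin{theorem}\label{thm2}
We have $m(G,2)=\lfloor n/2\rfloor$, and $S(G,2)$ is as follows.
\begin{enumerate}
\item If $n$ is even, then $S(G,2)$ consists of the numbers $n-n/d$ with $d$
an even divisor of $n$, where $d=4$ is omitted if $4\nmid\kappa$.
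\item If $n$ is odd, then $S(G,2)=\{n-2,n-1\}$, except that $S(G,2)=\{n-2\}$
for $G\cong\Z_3$, $\Z_5$, and $\Z_3^2$.
\end{enumerate}
\end{theorem}

We write $\nu_3(d)$ for the exponent of $3$ in the prime factorization of $d$.

\begin{theorem}\label{thm3}
The values of $m(G,3)$ and $S(G,3)$ are as follows.
\begin{enumerate}
\item If some prime divisor of $n$ is $2$ mod $3$, and $p$ is the least one,
then $m(G,3)=(p+1)n/(3p)$ and $S(G,3)=\{n-n/p\}$.
\item If no prime divisor of $n$ is $2$ mod $3$ and $3\mid n$, then
$m(G,3)=n/3$ and
\begin{align*}
S(G,3)={}&\{n-n/d \;:\; d\mid n,\ 3\mid d,\ d\ne3\}\\
&\cup\{n-2n/d \;:\; d\mid n,\ 1\le\nu_3(d)\le\nu_3(\kappa)\}.
\end{align*}
\item If every prime divisor of $n$ is $1$ mod $3$, then $m(G,3)=(n-1)/3$ and
$S(G,3)=\{n-3,n-1\}$, except that $S(G,3)=\{n-3\}$ for $G\cong\Z_7^r$.
\end{enumerate}
\end{theorem}

The only earlier proof we know of is the one in \cite{BP}. Most of its length
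goes into showing that three values do not occur, and we treat each of them
differently.
\begin{itemize}
\item The value $n-2$ for $h=3$ is excluded in \cite{BP} by going through the
possible lengths and positions of two arithmetic progressions. We extend a
progression by one term and use the maximality of $A$. This determines the
endpoints, and no sumset of two progressions has to be computed.
\item The value $n-1$ for $h=3$ and $G=\Z_7^r$ is excluded in \cite{BP} by a
double count and a coset analysis in rank two, followed by a separate count of
flats in higher rank. We use one Fourier coefficient to make a single coset
analysis work in every rank.
\item The value $3n/4$ for $h=2$ is excluded in \cite{BP}, when
$4\nmid\kappa$, through an auxiliary theorem proved with Gray codes. We only
need to look at two-element subsets of $\Z_2^2$.
\end{itemize}
In addition, for $h=2$ and odd $n$, one counting formula replaces the explicit
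constructions and explains the three exceptional groups.

Several ingredients are not new, although we prove them all.
Lemmas \ref{reduce}, \ref{puncture}, and \ref{ends}, the bounds on $m(G,h)$,
and the example with $|3A|=n-1$ follow \cite{BP}. So do the count on subgroups
of order $7$ and the use of Kneser's Theorem on triples of cosets in
Proposition \ref{seven}. Lemma \ref{extend} is a form of the initial segments
of \cite{BP} and of a recursive example of Lev \cite{Lev}. Combining a large
Fourier coefficient with the study of a coset that is more than half full is
Lev's strategy for $3$-incomplete sets in $\Z_5^r$ \cite{Lev}.

Section 2 collects the tools. Theorem \ref{thm2} is proved in Section 3, and
Theorem \ref{thm3} in Section 4.

\section{Preliminaries}

The {\em stabilizer} of $X\subseteq G$ is the subgroup $\{g: X+g=X\}$, and $X$
is {\em aperiodic} if this subgroup is trivial. If a sumset is aperiodic, then
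so is each of its summands.

\begin{theorem}[Kneser's Theorem; \cite{Kne,Nat}]
For nonempty $A_1,\dots,A_h\subseteq G$ whose sum has stabilizer $H$,
$$|A_1+\dots+A_h|\ge|A_1|+\dots+|A_h|-(h-1)|H|.$$
\end{theorem}

For each divisor $d$ of $n$, the group $G$ has a quotient $Q$ of order $d$.
The {\em lift} of $B\subseteq Q$ is its full preimage $A$ in $G$; it satisfies
$|A|=|B|n/d$ and $|hA|=|hB|n/d$. Every largest nonbasis is the lift of a set
with an aperiodic sumset:

\begin{lemma}\label{reduce}
Let $A$ be an $h$-incomplete set of size $m(G,h)$, let $H$ be the stabilizer
of $hA$, and let $B$ be the image of $A$ in $Q=G/H$. Put $d=|Q|$ and
$c=|Q\setminus hB|\ge1$. Then $hB$ is aperiodic, and
$$|A|=|B|n/d,\qquad |hA|=n-cn/d,\qquad h|B|+c\le d+h-1.$$
In particular, if $|A|$ is coprime to $n$, then $d=n$ and $B=A$.
\end{lemma}

\begin{proof}
The set $A+H$ has the same $h$-fold sumset as $A$, so maximality gives
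$A+H=A$. Thus $A$ is the lift of $B$. The choice of $H$ makes $hB$ aperiodic,
and Kneser's Theorem in $Q$ gives $d-c\ge h|B|-(h-1)$.
\end{proof}

Our examples come from the following two constructions.

\begin{lemma}\label{puncture}
Let $h\in\{2,3\}$, and let $Q$ be an abelian group of order $d$, where
$h\mid d$ and $d\ge3h$. Then some $B\subset Q$ has $|B|=d/h$ and $|hB|=d-1$.
\end{lemma}

\begin{proof}
Take a subgroup $H$ of index $h$ and an element $g\notin H$, and let
$B=(H\setminus\{0\})\cup\{g\}$. As $|H|\ge3$, two or more copies of
$H\setminus\{0\}$ add up to $H$. So for $0\le j\le h-2$, the sums that use $g$
exactly $j$ times fill the coset $jg+H$. Those that use it $h-1$ times cover
the last coset except for $(h-1)g$, and $hg\in H$.
\end{proof}

\begin{lemma}\label{extend}
Let $H$ be a subgroup of $G$ whose index has only prime divisors that are $1$
mod $3$. For every nonempty $B\subseteq H$, there is an $A\subseteq G$ with
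$$|A|=|B|+(n-|H|)/3\qquad\text{and}\qquad G\setminus3A=H\setminus3B.$$
\end{lemma}

\begin{proof}
By going up a chain of subgroups, we reduce to the case $G/H=\Z_{3t+1}$. Let
$A$ be the union of $B$ and the cosets labeled $1,\dots,t$. Sums of three
labels from $\{0,\dots,t\}$ take every value in $\Z_{3t+1}$, and equal $0$
only if all three labels are $0$. Hence $3A=3B\cup(G\setminus H)$.
\end{proof}

\section{Two-fold sumsets}

If $|A|>n/2$, then $A$ meets $g-A$ for every $g$, so $2A=G$. Thus
$m(G,2)\le\lfloor n/2\rfloor$. For even $n$, a subgroup of index $2$ attains
this bound. For odd $n$, so does any set obtained by choosing one element from
each pair $\{x,-x\}$ with $x\ne0$.

\begin{proof}[Proof of Theorem \ref{thm2} (1)]
In Lemma \ref{reduce} we have $|B|=d/2$, so $d$ is even, $c=1$, and
$|2A|=n-n/d$. If $d=4$ and $4\nmid\kappa$, then $Q\cong\Z_2^2$ and
$B=\{a,b\}$. But then $2B=\{0,a+b\}$, contrary to $c=1$.

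To realize the listed values, lift $\{0\}\subset\Z_2$ for $d=2$, lift
$\{0,1\}\subset\Z_4$ for $d=4$ when $4\mid\kappa$, and lift the set of
Lemma \ref{puncture} for $d\ge6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} (2)]
Since $(n-1)/2$ is coprime to $n$, Lemma \ref{reduce} gives $d=n$ and $c\le2$.
After a translation, we may assume that $0\notin2A$. So it is enough to
consider the $2^{(n-1)/2}$ sets $A$ obtained by choosing one element from each
pair $\{x,-x\}$ with $x\ne0$. For each of them, $2A$ misses $0$ and at most
one other element.

Fix $\ell\ne0$, of order $k$, and let $K=\langle\ell\rangle$. We have
$x\notin A$ exactly when $-x\in A\cup\{0\}$, and therefore
$$\ell\notin2A\iff A-\ell\subseteq A\cup\{0\}.$$
The right side says that $A$ consists of
$\{\ell,2\ell,\dots,\frac{k-1}{2}\ell\}$ together with one full coset from
each pair $\{C,-C\}$ of cosets of $K$ other than $K$. There are
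$2^{(n/k-1)/2}$ such sets. Hence the number of our sets with $|2A|=n-2$ is
$$N=\sum_{\ell\ne0}2^{(n/\operatorname{ord}(\ell)-1)/2}.$$
It follows that $n-2\in S(G,2)$ always, and that $n-1\in S(G,2)$ if and only
if $N<2^{(n-1)/2}$. For $n\ge11$ we have $n-1<2^{n/3}$, so
$N\le(n-1)2^{(n/3-1)/2}<2^{(n-1)/2}$. For the remaining groups the formula
gives
$$\begin{array}{c|ccccc}
G&\Z_3&\Z_5&\Z_7&\Z_9&\Z_3^2\\ \hline
N&2&4&6&10&16\\
2^{(n-1)/2}&2&4&8&16&16
\end{array}$$
with equality for exactly the three stated exceptions.
\end{proof}

\section{Three-fold sumsets}

We begin with the maximum size, which also settles the first part of
Theorem \ref{thm3}.

\begin{proposition}\label{size}
Theorem \ref{thm3} (1) holds. If no prime divisor of $n$ is $2$ mod $3$, then
$m(G,3)=\lfloor n/3\rfloor$.
\end{proposition}

\begin{proof}
Lemma \ref{reduce} gives $3|B|\le d+2-c\le d+1$. If $d\not\equiv2\pmod3$, this
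implies $|A|\le n/3$. Otherwise $d$ has a prime divisor that is $2$ mod $3$,
so $p$ exists, $d\ge p$, and
$$|A|\le\frac{d+1}{3d}\,n\le\frac{p+1}{3p}\,n.$$
Equality forces $d=p$ and $c=1$, and it is attained by the lift of
$\{0,\dots,(p-2)/3\}\subset\Z_p$. This proves part (1).

Now assume that $p$ does not exist, so that $|A|\le\lfloor n/3\rfloor$. If
$3\mid n$, a subgroup of index $3$ attains this bound. If not, write
$\kappa=3t+1$ and apply Lemma \ref{extend} to a cyclic subgroup $\Z_\kappa$
and its subset $\{0,\dots,t-1\}$. The result has size $(n-1)/3$, and its
three-fold sumset misses exactly three elements.
\end{proof}

Given a nonzero element $\ell$, we call $b\in B$ an {\em end} of $B$ if
$b+\ell\notin B$, and a {\em start} of $B$ if $b-\ell\notin B$. There are as
many starts as ends. A coset of $\langle\ell\rangle$ that contains no end is
either inside $B$ or disjoint from it.

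\begin{lemma}\label{ends}
Let $B$ be a subset of an abelian group of order $d$. If $3B$ is aperiodic and
misses two distinct elements $x$ and $x+\ell$, then the number $u$ of ends of
$B$ satisfies $1\le u\le d+1-3|B|$.
\end{lemma}

\begin{proof}
Both $B$ and $2B$ are aperiodic, so $u\ge1$ and, by Kneser's Theorem,
$|2B|\ge2|B|-1$. The set $(x-B)\cup(x+\ell-B)$ has $|B|+u$ elements, none of
which lies in $2B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} (2)]
In Lemma \ref{reduce} we have $|B|=d/3$, so $3\mid d$ and $c\le2$. If $c=1$,
then $B$ is not a singleton, so $d\ne3$. If $c=2$, then Lemma \ref{ends} gives
an $\ell\in Q$ for which $B$ has exactly one end. Thus $B+\ell$ differs from
$B$ in exactly one element, so the sums of the elements of these two sets are
different: $(d/3)\ell\ne0$. The order of $\ell$ therefore divides $d$ but not
$d/3$. As it also divides $\kappa$, we get $\nu_3(d)\le\nu_3(\kappa)$.

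Conversely, let $d$ be a divisor of $n$ with $3\mid d$. If $d\ne3$, then
$d\ge9$ because $n$ is odd, and lifting the set of Lemma \ref{puncture} gives
the value $n-n/d$. If $\nu_3(d)\le\nu_3(\kappa)$, then $G$ has a quotient $Q$
of order $d$ whose Sylow $3$-subgroup is cyclic, say $\Z_{3t}$.
Lemma \ref{extend}, applied to $\{0,\dots,t-1\}\subset\Z_{3t}$, yields a subset
of $Q$ of size $d/3$ whose three-fold sumset misses exactly two elements. Its
lift gives the value $n-2n/d$.
\end{proof}

The last part of Theorem \ref{thm3} rests on two propositions.

\begin{proposition}\label{nottwo}
Suppose that every prime divisor of $n$ is $1$ mod $3$, and that $A\subset G$
has size $(n-1)/3$. If $3A$ misses two elements, then it misses at least three.
\end{proposition}

\begin{proof}
By Proposition \ref{size} and Lemma \ref{reduce}, $A$ is a largest
$3$-incomplete set and $3A$ is aperiodic. Since $n$ is coprime to $6$, we may
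translate $A$ so that the two missing elements are $\pm3v$ for some $v\ne0$.
Identify $K=\langle v\rangle$ with $\Z_k$ so that $v=1$, and write $k=3t+1$;
note that $t\ge2$. Our assumption now reads
$$3\notin3A,\qquad -3\notin3A,$$
and it holds for $-A$ as well. We take ends and starts with respect to
$\ell=6$, which generates $K$. By Lemma \ref{ends}, $A$ has one or two ends.

\medskip
\noindent{\bf Claim 1:} If $e\ne-5$ is an end, then so is $e'=-9-2e$.

\smallskip
\noindent{\em Proof of Claim 1:} By maximality, $3$ is a sum of three elements
of $A\cup\{e+6\}$, and $e+6$ must be among them. It does not occur exactly
once, since $-3\notin3A$. It does not occur three times, since $e\ne-5$. So it
occurs twice, and the third term is $e'\in A$. Finally, $e'+6\notin A$ because
$e+e+(e'+6)=-3$.

\medskip
\noindent{\bf Claim 2:} $A\setminus K$ is a union of cosets of $K$, and
$A\cap K$ is an arithmetic progression with $t$ terms.

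\smallskip
\noindent{\em Proof of Claim 2:} Since $e'+3=-2(e+3)$, the map $e\mapsto e'$
is injective, and each of $e'=e$ and $e''=e$ holds only for $e=-3$.

If there is just one end, then by Claim 1 it is $-5$ or $-3$, so it lies in
$K$. Thus $A\setminus K$ is a union of cosets, and $A\cap K$ is a progression
of difference $6$. Its size is less than $k$ and is congruent to $(n-1)/3$,
hence to $t$, modulo $k$.

Suppose that there are two ends. The map $e\mapsto e'$ cannot permute them, so
one of them is $-5$. The same argument for $-A$ shows that $5$ is a start. Now
$5+(-5)+(-3)=-3$ shows that $-3\notin A$. So the other end $e$ has $e'\ne e$,
which leaves $e'=-5$, that is, $e=-2$. Hence the ends are $-5$ and $-2$, and by
symmetry the starts are $5$ and $2$. All of them lie in $K$, so $A\setminus K$
is a union of cosets. A nonempty proper subset of $K$ is determined by its
starts and ends, and therefore $A\cap K$ is the $t$-term progression
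$$\{2,5,\dots,3t-4,3t-1\}=\{2,5,\dots,-5,-2\}.$$
This proves Claim 2.

\medskip
A sum of three elements of $A$ with a term outside $K$ lies in a coset of $K$
that is contained in $3A$. This coset is not $K$, as $3\notin3A$. Hence
$3A\cap K=3(A\cap K)$, and this set has at most $3t-2=k-3$ elements.
\end{proof}

\begin{proposition}\label{seven}
If $G=\Z_7^r$ and $A\subset G$ is $3$-incomplete of size $m=(n-1)/3$, then
$3A$ misses at least three elements.
\end{proposition}

\begin{proof}
We use induction on $r$. For $r=1$ we have $|A|=2$, so $|3A|\le4$. Let
$r\ge2$, put $q=n/7$, and translate $A$ so that $0\notin3A$.

Each subgroup of order $7$ contains at most $m(\Z_7,3)=2$ elements of $A$, and
$0\notin A$. These $(n-1)/6$ subgroups partition the nonzero elements, so each
contains exactly two. Consequently, every subgroup of index $7$ contains
exactly $(q-1)/3$ elements of $A$.

\medskip
\noindent{\bf Claim:} Some coset of a subgroup $H$ of index $7$ contains more
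than $q/2$ elements of $A$.

\smallskip
\noindent{\em Proof of Claim:} For a character $\psi$ of $G$, let
$\widehat A(\psi)=\sum_{a\in A}\psi(a)$. The condition $0\notin3A$ and
Parseval's identity give
$$\sum_{\psi\ne1}\widehat A(\psi)^3=-m^3,\qquad
\sum_{\psi\ne1}|\widehat A(\psi)|^2=nm-m^2=m(2m+1).$$
So some $\psi\ne1$ satisfies
\begin{equation}\label{large}
|\widehat A(\psi)|\ge\frac{m^2}{2m+1}>\frac{m-2}{2}=\frac73\cdot\frac{q-1}{2}.
\end{equation}
Let $H=\ker\psi$. If the claim fails for $H$, then $A$ splits into $(q-1)/2$
parts, each meeting every coset of $H$ at most once. Each part contributes to
$\widehat A(\psi)$ a sum of distinct seventh roots of unity. Such a sum is
longest when it consists of all the roots in a half-plane, that is, of three
or four consecutive roots. Its modulus is thus at most $1+2\cos(2\pi/7)<7/3$,
contradicting \eqref{large}.

\medskip
A coset of $H$ containing the most elements of $A$ is not $H$ itself, so we may
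identify $G/H$ with $\Z_7$ in such a way that this coset has label $1$. Let
$A_i$ be the part of $A$ in coset $i$, and let $\alpha_i=|A_i|/q$. Then
$$\alpha_0=\frac{q-1}{3q}\ge\frac27,\qquad \alpha_1+\dots+\alpha_6=2,\qquad
\alpha_1=\max_i\alpha_i>\frac12.$$
Whenever $i+j+k=0$ in $\Z_7$, we have:
\begin{enumerate}
\item[(a)] if $\alpha_k>0$, then $\alpha_i+\alpha_j\le1$;
\item[(b)] if $\alpha_i,\alpha_j,\alpha_k>0$, then
$\alpha_i+\alpha_j+\alpha_k\le8/7$.
\end{enumerate}
Indeed, for $a\in A_k$, the sets $A_i$ and $-a-A_j$ are disjoint and lie in the
same coset, which gives (a). In (b), the set $A_i+A_j+A_k\subset H$ misses $0$,
so its stabilizer $L$ is a proper subgroup of $H$ and it has at most $q-|L|$
elements. Kneser's Theorem then gives $|A_i|+|A_j|+|A_k|\le q+|L|\le8q/7$.

By (a), the triple $(1,1,5)$ gives $\alpha_5=0$, and $(1,3,3)$ gives
$\alpha_1+\alpha_3\le1$. Hence
\begin{equation}\label{rest}
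\alpha_2+\alpha_4+\alpha_6\ge1.
\end{equation}
By (b) for $(1,2,4)$,
\begin{equation}\label{either}
\alpha_2\alpha_4=0\qquad\text{or}\qquad\alpha_2+\alpha_4<9/14,
\end{equation}
and in both cases $\alpha_2+\alpha_4<\alpha_1+1/7$. If $\alpha_6>0$, then (b)
for $(0,1,6)$ gives $\alpha_6\le6/7-\alpha_1$, and adding these two bounds
contradicts \eqref{rest}. So $\alpha_6=0$. Now \eqref{rest} and \eqref{either}
show that $\{\alpha_2,\alpha_4\}=\{0,1\}$, whence $\alpha_1=1$ and $\alpha_3=0$.

Thus $A$ meets only the cosets $0,1,2$, or only the cosets $0,1,4$. In either
case, three of these labels add up to $0$ only if all of them are $0$, so
$3A\cap H=3A_0$. Since $|A_0|=(q-1)/3$ and $0\notin3A_0$, the inductive
hypothesis shows that $3A_0$ misses at least three elements of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} (3)]
Since $(n-1)/3$ is coprime to $n$, Lemma \ref{reduce} gives $d=n$ and $c\le3$.
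The value $n-3$ was realized in the proof of Proposition \ref{size}, and $n-2$
is excluded by Proposition \ref{nottwo}. If $\kappa=7$, then
Proposition \ref{seven} excludes $n-1$. Otherwise $\kappa=3t+1$ with $t\ge4$.
In a cyclic subgroup $\Z_\kappa$, the $t$-element set
$B=\{0,\dots,t-2\}\cup\{t\}$ has
$$3B=[0,3t-6]\cup[t,3t-4]\cup[2t,3t-2]\cup\{3t\}=\Z_\kappa\setminus\{3t-1\},$$
so Lemma \ref{extend} gives $n-1\in S(G,3)$.
\end{proof}

\end{document}
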